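\documentclass[12pt]{article}
\usepackage[width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\Mb}{\mathbb M}
\newcommand{\Fl}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\ws}{\stackrel{*}{\rightharpoonup}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\title{Brakke flows of branched transportation networks\\ with sources and sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

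\begin{abstract}
Lohmann and Tonegawa constructed a geometric flow for the branched transport cost of closed $1$-currents, for costs $\tau$ that are bounded below by a linear function. We construct such flows with prescribed sources and sinks and without this growth condition. For every unbounded cost, including $\tau(m)=m^\alpha$, and every integral network, we obtain a rectifiable Brakke flow whose curvature vector is perpendicular and transports the network. We also treat arbitrary costs, real multiplicities, and diffuse fluxes. In all cases the cost lost through cancellation stays below any prescribed $\eta>0$, and the flow converges along a sequence of times to a varifold that is stationary away from the sources and sinks.
\end{abstract}

\section{Introduction}
The \textit{branched transport problem} of Xia \cite{X} and of Maddalena, Solimini, and Morel \cite{MSM} asks for the cheapest way to carry a measure $\mu_-$ to a measure $\mu_+$ when joint transport is rewarded. In the generality of Brancolini and Wirth \cite{BW}, one fixes a \textit{transportation cost}, that is, a non-decreasing, lower semicontinuous, subadditive function $\tau:\R_+\to\R_+$ with $\tau(0)=0$. A rectifiable current $T=\theta\Ha\mres S$ with $\partial T=\mu_+-\mu_-$ then costs $\int_S\tau(|\theta|)\e\Ha$. The classical choice is $\tau(m)=m^\alpha$ with $0<\alpha<1$.

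Lohmann and Tonegawa \cite{LT} recently built a gradient flow for this cost by adapting the scheme of Brakke \cite{B} and of Kim and Tonegawa \cite{KT}. If $\partial T_0=0$ and $\tau(m)\geq Cm$, they obtain a H\"older continuous family of currents $T_t$. If $T_0$ is also integral, they obtain rectifiable varifolds $V_t$ that satisfy a Brakke-type inequality and whose weights dominate the cost of $T_t$. These hypotheses exclude sources and sinks as well as the cost $m^\alpha$. The curvature of $V_t$ is not shown to be perpendicular or to be the velocity of $T_t$, and the difference between the weight of $V_t$ and the cost of $T_t$ is not estimated. The authors name general boundaries and the behavior at $t=\infty$ as open directions.

Informally, our first result is the following (see Section~\ref{s:main}).

\medskip\noindent
\textit{Let $\tau$ be unbounded, let $T_0$ be an integral $1$-current with arbitrary boundary, and let $\eta>0$. Then there are integral currents $T_t$ with $\partial T_t=\partial T_0$ and a rectifiable Brakke flow $(V_t)$ starting from the cost measure of $T_0$. The curvature vector of $V_t$ is perpendicular and is the velocity of $T_t$, and the weight of $V_t$ exceeds the cost of $T_t$ by at most $\eta$ at every time.}

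\medskip
Further results cover every cost and every normal $1$-current of finite cost. For instance, every polyhedral network with real masses generates a rectifiable Brakke flow, whatever the cost.

We use Ilmanen's elliptic regularization \cite{I}, which is mentioned as a possible alternative in \cite{LT}. The idea of restarting a flow from its underlying current is also Ilmanen's. His method was extended to finite coefficient groups by Schulze and White \cite{SW}, and to chains mod $2$ with smooth boundary by White \cite{W21}, who also observed that perpendicularity of the curvature passes to limits. For hypersurfaces of unit weight, Stuvard and Tonegawa obtained flows with fixed boundary and their long-time limits \cite{ST21}. They also proved an identity for the motion of the enclosed phases \cite{ST24}, using the $L^2$-flows of Mugnai and R\"oger \cite{MR}. That identity is known for elliptic regularization in codimension one \cite{Ta} and for flat flows \cite{DS}, and Section~\ref{s:motion} follows the same idea. Non-rectifiable Brakke flows go back to Ambrosio and Soner \cite{AS}. The issues specific to our setting are that the cost need not control the mass, that the boundary is an arbitrary measure, and that the currents may be diffuse.

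The ideal statement would be that the cost measure of $T_t$ is itself a Brakke flow, which corresponds to $\eta=0$. We do not prove this. As $\eta\to0$ the number of restarts may diverge, and cancellation may reappear in the limit. The remaining restrictions are listed after Theorem~\ref{t:long}.

Section~\ref{s:main} states the results and Section~\ref{s:prel} collects tools. Sections~\ref{s:min}--\ref{s:motion} construct a flow without control of the cancellation. Section~\ref{s:restart} adds this control and proves the theorems.

\section{Main results and variational approximation scheme}\label{s:main}
Let $n\geq2$, and let all costs be different from zero. Since $\tau(M)\leq\lceil M/m\rceil\tau(m)$, we have
\begin{equation}\label{e:lin}
\tau(m)\geq\frac{\tau(M)}{2M}\,m\quad(0\leq m\leq M),\qquad \tau'(0):=\lim_{m\searrow0}\frac{\tau(m)}m=\sup_{m>0}\frac{\tau(m)}m\in(0,\infty].
\end{equation}
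Normal currents have compact support. A normal $1$-current splits as $T=\theta\Ha\mres S+T^d$ into a rectifiable and a diffuse part \cite{Sil}. A finite signed measure splits as $b=\sum_im_i\delta_{x_i}+b^d$ with $b^d$ non-atomic. With $\infty\cdot0=0$, their cost measures are
\[
|T|_\tau=\tau(|\theta|)\Ha\mres S+\tau'(0)|T^d|,\qquad |b|_\tau=\sum_i\tau(|m_i|)\delta_{x_i}+\tau'(0)|b^d|.
\]
As in \cite{LT}, $T$ is a \textit{transportation network} if $T^d=0$ and $\Ha(S)<\infty$. We say that $T$ has \textit{finitely many terminals} if $\partial T$ is a finite sum of Dirac masses. Integral currents have both properties.

Fix a normal $1$-current $T_0$ with $|T_0|_\tau(\R^n)<\infty$ and put
\[
\Omega=\operatorname{conv}(\spt T_0),\qquad b=\partial T_0,\qquad\beta=|b|_\tau .
\]
Let $U$ be the largest open set on which $\beta$ is locally finite. It contains $\R^n\setminus\spt b$, and $U=\R^n$ if $\tau'(0)<\infty$ or if there are finitely many terminals.

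\begin{defin}[Flow]\label{d:flow}
A \textbf{$\tau$-flow from $T_0$} consists of normal $1$-currents $T_t$ and finite measures $\mu_t$ for $t\geq0$, of $1$-varifolds $V_t$ with $\|V_t\|=\mu_t$ for a.e.\ $t$, and of a field $v\in L^2(\mathrm dt\otimes V_t;\R^n)$ with $v(t,x,P)\perp P$, such that:
\begin{itemize}
\item[(F1)] $\partial T_t=b$, $|T_t|_\tau\leq\mu_t$, and $\spt\mu_t\subset\Omega$ for all $t\geq0$, and $t\mapsto\mu_t$ is weakly-$*$ right-continuous.
\item[(F2)] For all $0\leq s<t$ and $\phi\in C^1([s,t]\times\R^n;\R_+)$,
\[
\mu_t(\phi(t,\cdot))-\mu_s(\phi(s,\cdot))\leq\int_s^t\!\!\int\big(-\phi|v|^2+\nabla\phi\cdot v+\partial_t\phi\big)\e V_r\e r.
\]
\item[(F3)] For a.e.\ $t$ and all $g\in C^1_c(U;\R^n)$,
\[
\Big|\delta V_t(g)+\int g\cdot v\e V_t\Big|\leq\int|g|\e\beta .
\]
\end{itemize}
The flow is \textbf{rectifiable} if, for a.e.\ $t$, $V_t$ is rectifiable with density bounded below by a positive constant independent of $t$. Its \textbf{cancellation} is $\gamma(t)=\mu_t(\R^n)-|T_t|_\tau(\R^n)$.
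\end{defin}

Let $h(t,x)$ be the average of $v(t,x,\cdot)$ with respect to the disintegration of $V_t$ over $\mu_t$. By (F3), $h$ is the generalized curvature vector of $V_t$ outside $\spt b$. By Jensen's inequality, (F2) also holds with $h$ in place of $v$, which is Brakke's inequality. For a rectifiable flow we have $v=h$, so $h$ is perpendicular to $V_t$. With finitely many terminals, (F3) says that
\[
\delta V_t=-h\mu_t+\sum_i\nu_i(t)\delta_{x_i},\qquad|\nu_i(t)|\leq\tau(|m_i|).
\]
If the currents $T_t=\theta_t\Ha\mres S_t$ are rectifiable, the \textit{transport identity} is
\begin{equation}\label{e:transport}
T_t(\omega)-T_s(\omega)=\int_s^t\!\!\int_{S_r}\mathrm d\omega(h,\theta_r)\e\Ha\e r\qquad\text{for all }\omega\in\mathcal D^1(\R^n).
\end{equation}

We write $|\cdot|^\flat$ for the flat norm. For a rectifiable current $T$, let $V_\tau(T)$ be the rectifiable varifold with weight $|T|_\tau$. For an integral $1$-current $T$, let
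\[
\Fl_\tau(T)=\inf\{|A|_\tau(\R^n)+|Q|_\tau(\R^n)\;:\;T=A+\partial Q,\ A\text{ and }Q\text{ integral}\}.
\]

\begin{thm}[Flow of integral networks]\label{t:int}
Let $\tau$ be unbounded, $T_0$ integral, and $\eta>0$. There is a rectifiable $\tau$-flow of integral currents from $T_0$ with $\mu_0=|T_0|_\tau$ and $\gamma(t)\leq\eta$ for all $t\geq0$. It has the following properties.
\begin{enumerate}
\item The map $t\mapsto T_t$ is $\frac12$-H\"older continuous in $\Fl_\tau$ on $[0,\infty)$, and in the flat norm on $[t_0,\infty)$ for each $t_0>0$.
\item The transport identity holds for $0<s<t$.
\item For $t>0$ we have $\tau(|\theta_t|)\leq(4\pi t)^{-1/2}\mu_0(\R^n)+\frac12\beta(\R^n)$ a.e.\ on $S_t$.
\item There are integral currents $T^j_t$ with $T^j_t\ws T_t$ and $V_\tau(T^j_t)\ws V_t$ for a.e.\ $t$.
\end{enumerate}
\end{thm}

If $\tau(m)\geq Cm$, then $\tau$ is unbounded and $|\cdot|^\flat\leq C^{-1}\Fl_\tau$. Theorem~\ref{t:int} therefore contains the existence, rectifiability, and motion law statements of \cite{LT} for integral data, with a different approximation scheme.

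For general costs and data, the next two conditions serve only to obtain the exact initial measure.

\begin{assump}[Large multiplicities of $T_0$]\label{a:large}
There is $c>0$ with $\tau(|\theta_0|)\geq c|\theta_0|$ a.e.\ on $S_0$.
\end{assump}
\begin{assump}[Small multiplicities of $T_0$]\label{a:small}
There is $\delta>0$ with $\tau(|\theta_0|)\geq\delta$ a.e.\ on $S_0$.
\end{assump}
Assumption~\ref{a:large} holds under the growth condition of \cite{LT}. By \eqref{e:lin}, it also holds for every cost if $\theta_0$ is bounded. Assumption~\ref{a:small} holds if $T_0$ is integral or $\tau(0+)>0$. Polyhedral networks with real masses satisfy both assumptions for every cost.

\begin{thm}[Existence for arbitrary costs and data]\label{t:gen}
For every $\tau$, every normal $T_0$ of finite cost, and every $\eta>0$, there is a $\tau$-flow from $T_0$ with
\begin{equation}\label{e:gen}
\gamma(t)\leq\eta,\qquad|T_t-T_s|^\flat\leq C_0|t-s|^{1/2}\qquad\text{for all }s,t\geq0
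\end{equation}
and some constant $C_0$. If $\tau'(0)=\infty$, then every $T_t$ is rectifiable and the transport identity holds for $0\leq s<t$. Under Assumption~\ref{a:large}, the flow can be chosen with $\mu_0=|T_0|_\tau$.
\end{thm}

\begin{thm}[Rectifiability for real multiplicities]\label{t:rect}
Let $\tau$ be any cost, $T_0$ a transportation network of finite cost with finitely many terminals, and $\eta>0$. There is a rectifiable $\tau$-flow of transportation networks from $T_0$ that satisfies \eqref{e:gen} and the transport identity for $0\leq s<t$. If $T_0$ is integral, so is every $T_t$. Under Assumptions~\ref{a:large} and~\ref{a:small}, the flow can be chosen with $\mu_0=|T_0|_\tau$.
\end{thm}

\begin{thm}[Behavior at $t=\infty$]\label{t:long}
For each of these flows there are times $t_k\to\infty$ with $T_{t_k}\ws T_\infty$ and $V_{t_k}\ws V_\infty$, where
\[
\partial T_\infty=b,\qquad|T_\infty|_\tau\leq\|V_\infty\|,\qquad|\delta V_\infty(g)|\leq\int|g|\e\beta\quad\text{for }g\in C_c^1(U;\R^n).
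\]
In Theorems~\ref{t:int} and~\ref{t:rect}, $V_\infty$ is rectifiable. At each point of its support outside $\spt b$, every tangent cone is a finite union of half-lines whose weights $w_i$ and directions $e_i$ satisfy $\sum_iw_ie_i=0$.
\end{thm}

Three restrictions remain besides $\eta>0$. Without the respective assumptions, Theorems~\ref{t:gen} and~\ref{t:rect} only give a measure $\mu_0\geq|T_0|_\tau$ with excess mass at most $\eta$. Condition (F3) says nothing outside $U$, for example inside the support of an absolutely continuous sink when $\tau=m^\alpha$. Finally, the bound $\eta$ is not claimed at $t=\infty$.

The scheme is as follows. For an auxiliary cost $\sigma\geq\tau$ and $\eps>0$, we minimize $\int e^{-z/\eps}\e|R|_\sigma$ among $2$-currents $R$ in $[0,\infty)\times\Omega$ that have the same boundary as the cylinder over $T_0$. The slice of $R$ at height $z=t/\eps$ approximates $T_t$. After letting $\eps\to0$, we restart the flow from $T_t$ whenever the cancellation is about to exceed $\eta$.

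\section{Preliminaries}\label{s:prel}
\subsection{Notation and known results}
For currents and varifolds we refer to \cite{F,S}. Planes are identified with orthogonal projections. If $R$ is a locally rectifiable real $k$-current with multiplicity $\theta$ on a set $\Sigma$, and $\sigma$ is a cost, we write $|R|_\sigma=\sigma(|\theta|)\mathcal H^k\mres\Sigma$. Costs are countably subadditive. Hence, by the area formula,
\begin{equation}\label{e:push}
|R+R'|_\sigma\leq|R|_\sigma+|R'|_\sigma,\qquad|F_\#R|_\sigma\leq F_\#(\mathrm JF\,|R|_\sigma)
\end{equation}
for Lipschitz maps $F$ that are proper on $\spt R$. Here $\mathrm JF$ is the tangential Jacobian, and equality holds for diffeomorphisms. We use the following results.
\begin{itemize}
\item[(R1)] On normal $1$-currents, $T\mapsto|T|_\sigma(\R^n)$ is the relaxation in the flat norm of its restriction to polyhedral chains \cite[Prop.~2.32]{BW}, \cite[Thm.~5]{MW}.
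\item[(R2)] On rectifiable $k$-currents with compact support and finite mass, the total cost is lower semicontinuous in the flat norm. If $\sigma'(0)=\infty$, then a flat limit of such currents with bounded cost is rectifiable, provided it has finite mass \cite[Sec.~2]{CDMS}.
\item[(R3)] On integral $1$-currents, the total cost is lower semicontinuous with respect to $\Fl_\sigma$. This is the lower semicontinuity of mass for flat chains over the normed group $(\mathbb Z,\sigma(|\cdot|))$; see \cite{Fl} and \cite[Sec.~6]{W99}. In particular, $\Fl_\sigma(T)=0$ implies $T=0$.
\item[(R4)] A varifold with locally bounded first variation and a.e.\ positive upper density is rectifiable. A limit of rectifiable varifolds with locally uniformly bounded first variations and densities at least $\delta>0$ is rectifiable with density at least $\delta$ \cite[Secs.~5.5, 5.6]{A}.
\item[(R5)] Normal currents with supports in a fixed compact set and with $\Mb+\Mb\circ\partial$ bounded have a subsequence that converges in the flat norm. For integral currents the limit is integral and the convergence holds in the integral flat norm \cite[4.2.17]{F}. It then also holds in $\Fl_\sigma$, because $\sigma(m)\leq\sigma(1)m$ for $m\in\mathbb N$.
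\end{itemize}
We also need Huisken's computation \cite{H}. Let $K_k(y,s)=(4\pi s)^{-k/2}e^{-|y|^2/4s}$. For every $k$-plane $\Pi$ and every $w\perp\Pi$,
\begin{equation}\label{e:huisken}
\partial_sK_k-\Pi:\nabla^2K_k-2w\cdot\nabla K_k+K_k|w|^2=K_k\Big|w-\frac{\Pi^\perp\nabla K_k}{K_k}\Big|^2\geq0 .
\end{equation}
The substitution $u=|y|/(2\sqrt s)$ gives
\begin{equation}\label{e:half}
\int_0^\infty|\nabla K_1(y,s)|\e s\leq\tfrac12 .
\end{equation}

\subsection{Two lemmas on the cost}
\begin{lem}[Local lower semicontinuity]\label{l:lsc}
Let $R_j\ws R$ be $k$-currents in an open set, with locally uniformly bounded masses and boundary masses. Suppose that $k=1$, or that $R_j$ and $R$ are locally rectifiable. Then $|R|_\sigma(f)\leq\liminf_j|R_j|_\sigma(f)$ for every continuous $f\geq0$. If the $R_j$ are locally rectifiable, $\sigma'(0)=\infty$, and the $|R_j|_\sigma$ are locally uniformly bounded, then $R$ is locally rectifiable.
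\end{lem}
\begin{proof}
We may take $f$ smooth with compact support, and assume that $|R_j|_\sigma(f)$ has a finite limit. Pass to a subsequence with $|R_j|_\sigma\ws\nu$ and $|R_j|\ws\nu'$ in $\{f>0\}$. For a.e.\ $r>0$, neither limit charges $\{f=r\}$. By slicing and Fatou's lemma, for a.e.\ such $r$ the currents $R_j\mres\{f>r\}$ have bounded boundary masses along a further subsequence. They then converge to $R\mres\{f>r\}$ in the flat norm. Now (R1) or (R2) gives $|R|_\sigma(\{f>r\})\leq\nu(\{f>r\})$, and we integrate in $r$. The last claim follows from (R2) in the same way.
\end{proof}

\begin{lem}[Approximation with control of the boundary]\label{l:approx}
Suppose $cm\leq\sigma(m)$ for some $c>0$ and $L=\sigma'(0)<\infty$. There are transportation networks $T_0^j$ in $\Omega$ with finitely many terminals such that
\[
|T_0^j-T_0|^\flat\to0,\qquad|T_0^j|_\sigma\ws|T_0|_\sigma,\qquad\Mb(\partial T^j_0)\leq\Mb(b),
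\]
and $|\partial T_0^j|_\sigma\leq\beta_j$ for some measures $\beta_j\ws|b|_\sigma$.
\end{lem}
\begin{proof}
Take polyhedral approximations of $T_0$ from (R1) and project them onto $\Omega$. By \eqref{e:push}, we obtain networks $A_j$ with finitely many terminals, $|A_j-T_0|^\flat\to0$, and $\limsup_j|A_j|_\sigma(\R^n)\leq|T_0|_\sigma(\R^n)$.

Let $q_j:\Omega\to\Omega$ be a Borel map with finite range and $|q_j-\mathrm{id}|\leq1/j$. Put $b'_j=b-\sum_{i\leq j}m_i\delta_{x_i}$ and
\[
b_j=\sum_{i\leq j}m_i\delta_{x_i}+(q_j)_\#b_j',\qquad\beta_j=\sum_{i\leq j}\sigma(|m_i|)\delta_{x_i}+L\,(q_j)_\#|b'_j| .
\]
Then $|b_j|_\sigma\leq\beta_j\ws|b|_\sigma$ and $|b_j-b|^\flat\to0$. The measure $b_j-\partial A_j$ has finite support and zero integral, and tends to zero in the flat norm. By Kantorovich duality, it is the boundary of a polyhedral chain $A_j'$ in $\Omega$ with $\Mb(A_j')\to0$.

Set $T_0^j=A_j+A_j'$. The cost of $A'_j$ is at most $L\Mb(A_j')$. Hence $\limsup_j|T_0^j|_\sigma(\R^n)\leq|T_0|_\sigma(\R^n)$, and Lemma~\ref{l:lsc} gives the convergence of the cost measures.
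\end{proof}

\section{Estimates for the regularized problem}\label{s:min}
In this section $\sigma$ is a cost with $\sigma(m)\geq cm$ for some $c>0$. The current $T_0$ is normal, rectifiable, and supported in a compact convex set $\Omega$, and $E=|T_0|_\sigma(\R^n)<\infty$. We assume either that $\sigma'(0)=\infty$ or that $T_0$ is integral. In the second case all competitors are required to have integer multiplicities. The set $U$ refers to $|b|_\sigma$; note that $b$ is atomic in $U$.

Write $(z,x)\in\R\times\R^n$, $e=(1,0)$, and $\pi(z,x)=x$. For $0<\eps\leq1$ we minimize
\[
I(R)=\int w\e|R|_\sigma,\qquad w=e^{-z/\eps},
\]
among locally rectifiable $2$-currents supported in $[0,\infty)\times\Omega$ with
\[
\partial R=\partial(\llbracket0,\infty\rrbracket\times T_0)=-\delta_0\times T_0-\llbracket0,\infty\rrbracket\times b .
\]
The cylinder is a competitor with $I=\eps E$. A minimizing sequence has locally bounded mass, so Lemma~\ref{l:lsc} and (R5) yield a minimizer $R$. The nearest point projection onto $[0,\infty)\times\Omega$ is $1$-Lipschitz and does not increase $w$. By \eqref{e:push}, $R$ is therefore also minimal under compactly supported perturbations that leave this set.

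Let $\lambda=|R|_\sigma$, let $\Pi$ be the tangent plane of $R$, and put
\[
H=-\eps^{-1}\Pi^\perp e,\qquad a=|\Pi e|^2=1-\eps^2|H|^2 .
\]

\begin{lem}[First variation]\label{l:var}
Let $Y=Y'+Y''\in C^1_c(\R^{1+n};\R^{1+n})$, where $Y'$ is parallel to $e$, $Y''\perp e$, and $\spt Y''\subset\R\times U$. Then
\[
\Big|\int(\dv_\Pi Y+H\cdot Y)\e\lambda\Big|\leq\int(|Y'|+|Y''|)(0,x)\e|T_0|_\sigma(x)+\int_0^\infty\!\!\int|Y''|\e|b|_\sigma\e z .
\]
\end{lem}
\begin{proof}
It suffices to treat smooth fields with $Y=Y'$ or $Y=Y''$. Let $X=Y/w$ and $F_s=\mathrm{id}+sX$ for small $s>0$. Let $B_s$ be the image of $\llbracket0,1\rrbracket\times\partial R$ under $(r,p)\mapsto F_{rs}(p)$. By the homotopy formula, $(F_s)_\#R-B_s$ has boundary $\partial R$.

The part of $B_s$ swept out by $\delta_0\times T_0$ is rectifiable. By \eqref{e:push}, it contributes at most $(s+O(s^2))\int|Y(0,x)|\e|T_0|_\sigma$ to $I$. The part swept out by $\llbracket0,\infty\rrbracket\times b$ vanishes if $Y=Y'$, because vertical lines are then mapped into themselves. If $Y=Y''$, it is a countable sum of rectifiable currents, one for each atom of $b$ in $U$, and it contributes at most $(s+O(s^2))\iint|Y|\e|b|_\sigma\e z$. In the integral case all multiplicities are integers. Finally,
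\[
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}I((F_s)_\#R)=\int(w\dv_\Pi X+\nabla w\cdot X)\e\lambda=\int(\dv_\Pi Y+H\cdot Y)\e\lambda .
\]
Minimality gives the lower bound. Replacing $Y$ by $-Y$ gives the upper bound.
\end{proof}

Let $\bar\lambda$ and $\bar R$ be the images of $\eps\lambda$ and $R$ under $(z,x)\mapsto(t,x)=(\eps z,x)$. We regard $\Pi$, $H$, and $a$ also as functions of $(t,x)$. For a function $\phi(t,x)$, the symbol $\nabla\phi$ denotes the gradient in $x$.

\begin{lem}[Energy estimates]\label{l:energy}
For all $\phi\in C^1_c([0,\infty)\times\R^n)$,
\begin{equation}\label{e:brakke}
\Big|\int\big(\phi|H|^2-\nabla\phi\cdot H-a\,\partial_t\phi\big)\e\bar\lambda\Big|\leq|T_0|_\sigma(|\phi(0,\cdot)|).
\end{equation}
Moreover, $a\bar\lambda=\mathrm dt\otimes\mu^\eps_t$ for some measures $\mu_t^\eps$, and
\begin{equation}\label{e:bounds}
\int|H|^2\e\bar\lambda\leq E,\qquad\mu_t^\eps(\R^n)\leq E,\qquad\int(1-a)\e\bar\lambda\leq\eps^2E .
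\end{equation}
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:var} to $Y=\phi(\eps z,x)e$. Since $\Pi e=e+\eps H$ and $e\cdot H=-\eps|H|^2$, the integrand equals $\eps(a\,\partial_t\phi+\nabla\phi\cdot H-\phi|H|^2)$. This proves \eqref{e:brakke}.

For non-increasing $\xi\in C^1_c([0,\infty))$ with $\xi(0)=1$, we get $\int(\xi|H|^2+a|\xi'|)\e\bar\lambda\leq E$. Letting $\xi\to1$ proves the first and third bounds. Letting $|\xi'|$ approximate $(t-s)^{-1}1_{[s,t]}$ gives $(a\bar\lambda)([s,t]\times\R^n)\leq E(t-s)$, which proves the rest.
\end{proof}

For $t\geq0$ define
\[
T^\eps_t=T_0+\partial\pi_\#(R\mres\{\eps z<t\}),
\]
so that $\partial T_t^\eps=b$. Since $\pi_\#$ annihilates the lateral boundary of $R$, for a.e.\ $t$ this is the projection of the slice of $R$ at height $t/\eps$. The coarea formula gives $\mathrm dt\otimes|T^\eps_t|_\sigma=\sqrt a\,\bar\lambda$. Hence
\begin{equation}\label{e:slice}
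\mu^\eps_t\leq|T_t^\eps|_\sigma\quad\text{for a.e.\ }t,\qquad\int_0^\infty(|T^\eps_t|_\sigma-\mu_t^\eps)(\R^n)\e t\leq\eps^2E .
\end{equation}
On $\Pi$, the Jacobian of $\pi$ is $\eps|H|$, and that of $(z,x)\mapsto(\eps z,x)$ is $\eps(a+|H|^2)^{1/2}$. For $s<t$ we have $T_t^\eps-T_s^\eps=\partial Q$ with $Q=\pi_\#(R\mres\{s\leq\eps z<t\})$. So \eqref{e:push}, \eqref{e:bounds}, and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:fill}
|Q|_\sigma(\R^n)\leq\int_{[s,t)\times\R^n}|H|\e\bar\lambda\leq E\sqrt{t-s+\eps^2},\qquad|\bar R|_\sigma\leq(1+|H|)\bar\lambda .
\end{equation}
If the multiplicity of $R$ satisfies $\sigma(|\theta|)\geq c'|\theta|$ on the part involved, the same computation bounds $c'\,\Mb(Q)$ and $c'|\bar R|$.

The next estimate does not depend on $c$. It will replace the growth condition.

\begin{lem}[Bound on the multiplicity]\label{l:mult}
Suppose $|b|_\sigma(\R^n)<\infty$. For each $t_0>0$ there are constants $\eps_0,C>0$, depending only on $t_0$, such that for $\eps\leq\eps_0$ the multiplicity $\theta$ of $R$ satisfies
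\[
\sigma(|\theta|)\leq CE+\tfrac12|b|_\sigma(\R^n)\qquad\lambda\text{-a.e.\ in }\{\eps z\geq t_0\}.
\]
\end{lem}
\begin{proof}
Let $p_0=(z_0,x_0)$ with $\eps z_0\geq t_0$ be a point where $\lambda$ has an approximate tangent plane with multiplicity $\Theta$. For $0<s\leq t_0/2$ put
\[
\rho_s(p)=K_2(p-p_0+se/\eps,s),\qquad G(s)=\int\rho_s\e\lambda .
\]
The shift $s/\eps$ is $o(\sqrt s)$ as $s\to0$, so $\Theta\leq\liminf_{s\to0}G(s)$. By \eqref{e:bounds}, each horizontal slab of height one has $\lambda$-measure at most $2E$. Thus $G(t_0/2)\leq C(t_0)E$, and a cut-off argument extends Lemma~\ref{l:var} to the field $Y=\nabla\rho_s+\rho_se/\eps$. In this proof the gradients of $\rho_s$ and $K_2$ are taken in $\R^{1+n}$.

Using $e/\eps=\Pi e/\eps-H$ and \eqref{e:huisken}, we find
\[
\partial_s\rho_s-\dv_\Pi Y-H\cdot Y=\partial_sK_2-\Pi:\nabla^2K_2-2H\cdot\nabla K_2+K_2|H|^2\geq0 .
\]
Lemma~\ref{l:var} and integration in $z$ therefore give
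\[
G'(s)\geq-2E\sup_x|Y(0,x)|-\int|\nabla K_1(x-x_0,s)|\e|b|_\sigma(x).
\]
The center of $\rho_s$ has height at least $t_0/(2\eps)$. So the supremum is at most $1$ for all $s\leq t_0/2$ once $\eps\leq\eps_0(t_0)$. Integrate over $(0,t_0/2)$ and use \eqref{e:half}.
\end{proof}

\section{Geometric flow as a limit of minimizers}\label{s:limit}
Let $\sigma$ be a cost and $T_0$ a normal $1$-current with $E=|T_0|_\sigma(\R^n)<\infty$. We consider three cases. In each we choose costs $\sigma_j\geq\sigma$ and data $T_0^j$ to which Section~\ref{s:min} applies.
\begin{itemize}
\item[(A)] $T_0$ is integral and $\sigma$ is unbounded. Take $T_0^j=T_0$, $\sigma_j(m)=\max\{\sigma(m),m/j\}$, and competitors with integer multiplicities.
\item[(B)] $\sigma(m)\geq cm$ and $\sigma'(0)=\infty$. Then $T_0$ is rectifiable. Take $T_0^j=T_0$ and $\sigma_j=\sigma$.
\item[(C)] $\sigma(m)\geq cm$ and $\sigma'(0)<\infty$. Take $T_0^j=\theta_0^j\Ha\mres S_0^j$ from Lemma~\ref{l:approx} and $\sigma_j=\sigma+\delta_j1_{(0,\infty)}$, where $\delta_j>0$ and $\delta_j(\Ha(S_0^j)+\#\spt\partial T_0^j)\to0$.
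\end{itemize}
In every case $|T_0^j|_{\sigma_j}\ws|T_0|_\sigma$, and the total masses $E_j$ converge to $E$. The measures $|\partial T_0^j|_{\sigma_j}$ are dominated by measures that converge to $|b|_\sigma$ in $U$. Let $\eps_j\to0$. We write $R_j,\lambda_j,H_j,\mu_t^j,T_t^j$, and so on, for the objects of Section~\ref{s:min}, and we pass to subsequences without relabeling.

\begin{prop}[Existence of a limit flow]\label{p:limit}
In cases (A)--(C) there is a $\sigma$-flow from $T_0$ with $\mu_0=|T_0|_\sigma$. For each $t_0>0$ there is $c(t_0)>0$ such that
\begin{equation}\label{e:holder}
c(t_0)|T_t|\leq\mu_t,\qquad c(t_0)|T_t-T_s|^\flat\leq E|t-s|^{1/2}\qquad(s,t\geq t_0).
\end{equation}
If $\sigma(m)\geq cm$, this holds with $t_0=0$ and $c(0)=c$. In case (A), all $T_t$ are integral and $\Fl_\sigma(T_t-T_s)\leq E|t-s|^{1/2}$ for all $s,t\geq0$.
\end{prop}
\begin{proof}
\step{STEP 1 (Varifolds and velocity):} Let $W_j$ be the image of $\bar\lambda_j$ under $(t,x)\mapsto(t,x,\Pi_j)$. By \eqref{e:bounds}, $W_j\ws W$, where $W$ has time marginal at most $E\e t$ and is concentrated on planes containing $e$. Writing such a plane as $\R e\oplus P$, we get $W=\mathrm dt\otimes V_t$ with $1$-varifolds $V_t$ in $\R^n$.

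The fields $H_j$ are bounded in $L^2(W_j)$. Hence $H_jW_j\ws vW$ for some $v\in L^2(W)$, and $\int\phi|v|^2\e W\leq\liminf_j\int\phi|H_j|^2\e W_j$ for continuous $\phi\geq0$; see \cite[Thm.~4.4.2]{Hut}. The relation $\Pi H_j=0$ passes to the limit, since $\Pi$ is one of the variables. So $v$ takes values in $\R^n$ and $v\perp P$. From \eqref{e:brakke} we obtain
\begin{equation}\label{e:dist}
\int_0^\infty\!\!\int\big(\phi|v|^2-\nabla\phi\cdot v-\partial_t\phi\big)\e V_t\e t\leq|T_0|_\sigma(\phi(0,\cdot))
\end{equation}
for all $\phi\in C^1_c([0,\infty)\times\R^n;\R_+)$.

Next apply Lemma~\ref{l:var} to $Y=\xi(\eps_jz)g(x)$ with $\xi\in C_c^1((0,\infty))$ and $g\in C_c^1(U;\R^n)$, and multiply by $\eps_j$. The term containing $\xi'$ is $O(\eps_j)$. In the limit,
\[
\Big|\int\xi(t)\Big(\delta V_t(g)+\int g\cdot v\e V_t\Big)\e t\Big|\leq\int|\xi|\e t\int|g|\e|b|_\sigma .
\]
A countable dense set of fields $g$ now gives (F3).

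\step{STEP 2 (Weight measures):} Fix $\phi\in C^1_c(\R^n)$. Testing \eqref{e:brakke} with $\xi(t)\phi(x)$ shows that the functions $t\mapsto\mu_t^j(\phi)$ are bounded in $BV(0,N)$ for each $N$. They therefore converge to $t\mapsto\|V_t\|(\phi)$ in $L^1(0,N)$, and this limit has bounded variation. For every $t\geq0$, define $\mu_t$ as the essential right limit of $\|V_s\|$ at $s=t$. Then $t\mapsto\mu_t$ is right-continuous and $\mu_t=\|V_t\|$ for a.e.\ $t$. By \eqref{e:slice} and a diagonal argument,
\begin{equation}\label{e:ae}
\mu_t^j\ws\mu_t\quad\text{and}\quad|T_t^j|_{\sigma_j}\ws\mu_t\qquad\text{for a.e.\ }t.
\end{equation}
In \eqref{e:dist}, multiply $\phi$ by a cut-off in time that rises on $[s,s+\kappa]$ and falls on $[t,t+\kappa]$, and let $\kappa\to0$. This gives (F2). A cut-off that falls on $[0,\kappa]$ gives $\mu_0\leq|T_0|_\sigma$.

\step{STEP 3 (Currents):} For each $t_0>0$ there is $c(t_0)>0$ such that, for large $j$, the multiplicity of $R_j$ satisfies
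\begin{equation}\label{e:coercive}
\sigma_j(|\theta|)\geq c(t_0)|\theta|\qquad\text{in }\{\eps_jz\geq t_0\}.
\end{equation}
If $\sigma(m)\geq cm$ this is clear, even for $t_0=0$. In case (A), Lemma~\ref{l:mult} bounds $\sigma(|\theta|)$ uniformly in $j$. Since $\sigma$ is unbounded, it also bounds $|\theta|$, and \eqref{e:lin} applies.

By \eqref{e:fill},
\[
c(t_0)|T^j_t-T^j_s|^\flat\leq E_j\sqrt{t-s+\eps_j^2}\qquad(t_0\leq s<t).
\]
By \eqref{e:ae} and \eqref{e:coercive}, $\Mb(T_t^j)$ is bounded for a.e.\ $t$. So (R5) and the Arzel\`a--Ascoli argument give $|T_t^j-T_t|^\flat\to0$ for every $t>0$. The limits satisfy $\partial T_t=b$ and the H\"older estimate in \eqref{e:holder}. Lemma~\ref{l:lsc} gives $|T_t|_\sigma\leq\mu_t$ and $c(t_0)|T_t|\leq\mu_t$ for a.e.\ $t\geq t_0$. Approximating from the right extends both bounds to all $t\geq t_0$. In case (A), (R5) shows in the same way that every $T_t$ is integral.

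\step{STEP 4 (Initial datum):} If $\sigma(m)\geq cm$, then STEP 3 includes $t=0$ and gives $|T_0|_\sigma\leq\mu_0$. In case (A), \eqref{e:fill} gives
\[
\Fl_\sigma(T^j_t-T^j_s)\leq E_j\sqrt{t-s+\eps_j^2}
\]
for a.e.\ $s<t$, and also for $s=0$ and a.e.\ $t$. By (R5), this passes to the limit and then extends to all $s$ and $t$. Now (R3) gives $E\leq\liminf_{t\searrow0}|T_t|_\sigma(\R^n)\leq\mu_0(\R^n)$. Together with STEP 2, we get $\mu_0=|T_0|_\sigma$ in all cases.
\end{proof}

\section{Rectifiability of $(V_t)$}
\begin{prop}[Rectifiability]\label{p:rect}
The flow of Proposition~\ref{p:limit} is rectifiable in case (A). It is also rectifiable in case (B) if $\sigma(0+)>0$ and there are finitely many terminals. In case (A), $V_\sigma(T_t^j)\ws V_t$ for a.e.\ $t$, along a subsequence independent of $t$.
\end{prop}
\begin{proof}
\step{STEP 1 (Lower density bound):} Here $U=\R^n$, and the density of $\lambda_j$ is at least $\delta=\sigma(1)$ or $\delta=\sigma(0+)$, respectively. Let $\lambda_j^t$ be the translate of $\lambda_j$ by $-(t/\eps_j)e$, restricted to the slab $(-1,1)\times\R^n$. By Fubini's theorem and \eqref{e:bounds},
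\begin{equation}\label{e:fatou}
\int_0^\infty\!\!\int|H_j|^2\e\lambda_j^t\e t\leq2E_j .
\end{equation}
Moreover, $a_j\lambda_j^t=\mathrm dz\otimes\mu^j_{t+\eps_jz}$. The $L^1$ convergence from STEP 2 of the previous proof is unaffected by shifts that tend to zero. So, along a subsequence, $a_j\lambda_j^t\ws\mathcal L^1\otimes\mu_t$ for a.e.\ $t$.

By \eqref{e:fatou} and Fatou's lemma, for a.e.\ such $t$ there is a further subsequence on which $\int|H_j|^2\e\lambda_j^t$ is bounded. On it, $\lambda_j^t\ws\mathcal L^1\otimes\mu_t$, because $1-a_j=\eps_j^2|H_j|^2$. By Lemma~\ref{l:var}, the associated $2$-varifolds have uniformly bounded first variations in the slab. By (R4), $\mathcal L^1\otimes\mu_t$ has $2$-density at least $\delta$ almost everywhere. Since
\[
(\mathcal L^1\otimes\mu_t)(B_r(z,x))\leq2r\,\mu_t(B_r(x)),
\]
the lower $1$-density of $\mu_t$ is at least $\pi\delta/4$ at $\mu_t$-a.e.\ point. By (F3), $V_t$ has bounded first variation. So $V_t$ is rectifiable by (R4).

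\step{STEP 2 (Convergence of the slices in case (A)):} Put $V_t^j=V_{\sigma_j}(T_t^j)$. The measure $\mathrm dt\otimes V_t^j$ is the image of $\sqrt{a}\,W_j$ under $\Pi\mapsto\Pi\cap e^\perp$. It therefore converges to $\mathrm dt\otimes V_t$.

Fix $N,\kappa>0$. Since $V_t$ is rectifiable, there is a bounded continuous matrix field $A(t,x)$ with $\int_0^N\!\int|P-A|\e V_t\e t<\kappa$. The same bound holds for $V_t^j$ when $j$ is large. Let $\psi(x,P)$ be bounded and Lipschitz, extended to all matrices $P$. By \eqref{e:ae}, \eqref{e:bounds}, and \eqref{e:slice}, the integrals of $\psi(x,A(t,x))$ against $\|V_t^j\|$ converge in $L^1(0,N)$. Hence
\[
\limsup_j\int_0^N|V_t^j(\psi)-V_t(\psi)|\e t\leq2\kappa\operatorname{Lip}\psi .
\]
Let $\kappa\to0$ and use a countable dense set of functions $\psi$. This gives $V^j_t\ws V_t$ for a.e.\ $t$ along a subsequence. Finally, $V_t^j=V_\sigma(T_t^j)$ for large $j$, because the multiplicities are bounded for $t\geq t_0$.
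\end{proof}

\section{Motion law of $(T_t)$}\label{s:motion}
\begin{prop}[Transport identity]\label{p:motion}
In cases (A) and (B), identity \eqref{e:transport} holds for $0<s<t$. If $\sigma(m)\geq cm$, it also holds for $s=0$.
\end{prop}
\begin{proof}
We work in $(0,\infty)\times\R^n$ and put $\bar\mu=\mathrm dt\otimes\mu_t$.

\step{STEP 1 (The space-time current):} By \eqref{e:fill} and \eqref{e:coercive}, the currents $\bar R_j$ have locally bounded mass and cost. So $\bar R_j\ws\bar R$ along a subsequence, with $\partial\bar R=-\llbracket0,\infty\rrbracket\times b$. By (R5) or Lemma~\ref{l:lsc}, $\bar R$ is locally rectifiable. For continuous $f\geq0$ with compact support in $\{t>t_0\}$,
\[
c(t_0)|\bar R|(f)\leq\liminf_j\int f(1+|H_j|)\e\bar\lambda_j\leq\bar\mu(f)+E^{1/2}\bar\mu(f^2)^{1/2}.
\]
Hence $|\bar R|\ll\bar\mu$. Passing to the limit in the slicing formula gives
\begin{equation}\label{e:sl}
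\bar R(\zeta\,\mathrm dt\wedge\omega)=\int\zeta(t)\,T_t(\omega)\e t\qquad\text{for }\zeta\in C_c^\infty((0,\infty)),\ \omega\in\mathcal D^1(\R^n).
\end{equation}

\step{STEP 2 (The vector $(1,h)$ is tangent):} By \eqref{e:dist}, the distribution
\[
\phi\mapsto\int(\partial_t\phi+h\cdot\nabla\phi)\e\bar\mu
\]
is nonnegative, so it is a Radon measure. Let $f$ be a $C^1$ function, $\psi\in C^1_c$, and $\chi\in C^1_c(\R)$ with $\chi'(0)=1$. Test this measure with $\kappa\psi\chi(f/\kappa)$. As $\kappa\to0$, these functions tend to zero uniformly. Their space-time gradients are uniformly bounded and tend pointwise to $\psi1_{\{f=0\}}\nabla_{t,x}f$. Thus $(1,h)\cdot\nabla_{t,x}f=0$ holds $\bar\mu$-a.e.\ on $\{f=0\}$.

The current $\bar R$ is carried by countably many $C^1$ surfaces. Each is locally the common zero set of functions with independent gradients. Therefore $(1,h)$ lies in the tangent plane of $\bar R$ at $|\bar R|$-a.e.\ point.

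\step{STEP 3 (Conclusion):} By STEP 2, $\bar R=(1,h)\wedge(0,u)$ for an $\R^n$-valued measure $u$. By \eqref{e:sl}, $u=\mathrm dt\otimes T_t$. The form $\zeta\omega$ has no $\mathrm dt$-component, so $\partial\bar R(\zeta\omega)=0$. This reads
\[
0=\bar R(\zeta'\mathrm dt\wedge\omega+\zeta\,\mathrm d\omega)=\int\Big(\zeta'(t)T_t(\omega)+\zeta(t)\int_{S_t}\mathrm d\omega(h,\theta_t)\e\Ha\Big)\e t .
\]
Since $t\mapsto T_t(\omega)$ is continuous, \eqref{e:transport} follows for $s>0$. If $\sigma(m)\geq cm$, then \eqref{e:holder} allows us to let $s\to0$.
\end{proof}

\section{Control of cancellation and proofs of the main results}\label{s:restart}
For $c,\delta\geq0$, consider the transportation cost
\[
\tau_{c,\delta}(m)=\max\{\tau(m),\,cm,\,\delta1_{(0,\infty)}(m)\}.
\]
In each of the three existence theorems we fix which parameters are positive, as follows.
\begin{center}
\begin{tabular}{lll}
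Theorem~\ref{t:int}&$c=\delta=0$&case (A)\\
Theorem~\ref{t:gen}&$c>0$, $\delta=0$&case (B) or (C)\\
Theorem~\ref{t:rect}, $T_0$ integral&$c>0$, $\delta=0$&case (A)\\
Theorem~\ref{t:rect}, otherwise&$c>0$, $\delta>0$&case (B)
\end{tabular}
\end{center}
By \eqref{e:lin}, $|b|_{\tau_{c,\delta}}=\beta$ whenever the positive parameters are small enough. Every $\tau_{c,\delta}$-flow is then a $\tau$-flow. Moreover,
\begin{equation}\label{e:excess}
|T|_{\tau_{c,\delta}}(\R^n)\leq|T|_\tau(\R^n)+c\,\Mb(T)+\delta\,\Ha(S),
\end{equation}
where $T$ is required to be a transportation network if $\delta>0$.

\begin{proof}[Proof of Theorems~\ref{t:int}, \ref{t:gen}, and~\ref{t:rect}]
\step{STEP 1 (First piece):} By \eqref{e:excess}, we can choose $\sigma=\tau_{c,\delta}$ with $|b|_\sigma=\beta$ and
\[
|T_0|_\sigma(\R^n)\leq|T_0|_\tau(\R^n)+\eta/2 .
\]
In Theorem~\ref{t:int} we have $\sigma=\tau$. In the other two theorems, the stated assumptions allow us to choose the parameters so that $|T_0|_\sigma=|T_0|_\tau$. Take the flow of Proposition~\ref{p:limit}. Its cancellation with respect to $\tau$ satisfies $\gamma(0)\leq\eta/2$.

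The function $t\mapsto\mu_t(\R^n)$ is non-increasing. The function $t\mapsto|T_t|_\tau(\R^n)$ is lower semicontinuous, by (R1) if $c>0$ and by (R3) otherwise. Hence
\[
\limsup_{s\searrow t}\gamma(s)\leq\gamma(t)\qquad\text{for all }t\geq0 .
\]
So $t_1=\inf\{t:\gamma(t)>\eta\}$ is positive. If $t_1=\infty$, we keep this flow. Otherwise $\gamma(t_1)\geq\eta$.

\step{STEP 2 (Restarting):} If $\delta>0$, then $T_{t_1}$ is a transportation network, because its $\sigma$-cost is finite. Decrease the positive parameters to obtain a cost $\tilde\sigma\leq\sigma$ with
\[
|T_{t_1}|_{\tilde\sigma}(\R^n)\leq|T_{t_1}|_\tau(\R^n)+\eta/2 .
\]
On $[t_1,\infty)$, replace the flow by the $\tilde\sigma$-flow from $T_{t_1}$ given by Proposition~\ref{p:limit}. Its initial measure satisfies
\[
|T_{t_1}|_{\tilde\sigma}\leq|T_{t_1}|_\sigma\leq\mu_{t_1}.
\]
Therefore (F2) holds across $t_1$, and the concatenation is a $\tau$-flow. At time $t_1$ the total weight drops by at least $\eta/2$, and the new cancellation is at most $\eta/2$.

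We repeat this procedure. The total weight is non-increasing, so there are at most $2\mu_0(\R^n)/\eta$ restarts. The resulting flow has $\gamma(t)\leq\eta$ for all $t\geq0$.

There are finitely many pieces, and their currents agree at the restart times. Propositions~\ref{p:limit}, \ref{p:rect}, and~\ref{p:motion} thus prove Theorems~\ref{t:gen} and~\ref{t:rect}. In Theorem~\ref{t:int}, it remains to prove the third property, and to prove the flat H\"older estimate and the transport identity across the restart times.

\step{STEP 3 (End of the proof of Theorem~\ref{t:int}):} Fix $t,\varrho>0$ and $x_0\in\R^n$. Use $\phi(r,x)=K_1(x-x_0,t+\varrho-r)$ in (F2) on $[0,t]$. By \eqref{e:huisken}, the integrand is at most $-P:\nabla^2\phi-v\cdot\nabla\phi$. So (F3) and \eqref{e:half} give
\[
\mu_t(K_1(\cdot-x_0,\varrho))\leq(4\pi t)^{-1/2}\mu_0(\R^n)+\tfrac12\beta(\R^n).
\]
Since $|T_t|_\tau\leq\mu_t$, letting $\varrho\to0$ proves the third property. As $\tau$ is unbounded, it follows that $|T_t|\leq C(t_0)\mu_t$ for $t\geq t_0>0$.

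The masses of $T_t$ are therefore bounded near each restart time. By (R5), (R3), and the continuity in $\Fl_\tau$, the map $t\mapsto T_t$ is continuous there in the flat norm. So \eqref{e:transport} holds for all $0<s<t$. By the dual formula for the flat norm \cite[4.1.12]{F},
\[
|T_t-T_s|^\flat\leq C(t_0)\int_s^t\!\!\int|h|\e\mu_r\e r\leq C(t_0)\,\mu_0(\R^n)\,(t-s)^{1/2}\qquad(t_0\leq s<t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:long}]
By (F2) with $\phi\equiv1$, we have $\int_0^\infty\!\int|v|^2\e V_t\e t\leq\mu_0(\R^n)$. Choose $t_k\to\infty$ such that $\int|v|^2\e V_{t_k}\to0$, (F3) holds at $t_k$, and $\|V_{t_k}\|=\mu_{t_k}$. If the flow is rectifiable, we also require $V_{t_k}$ to be rectifiable with the uniform lower density bound.

The masses of $T_{t_k}$ are bounded, by \eqref{e:holder} applied to the last piece. So $T_{t_k}$ and $V_{t_k}$ converge along a subsequence. The three displayed properties follow from (F1), Lemma~\ref{l:lsc}, and (F3).

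In the rectifiable cases, (R4) shows that $V_\infty$ is rectifiable with density bounded below. It is stationary outside $\spt b$. Its tangent cones there are stationary rectifiable one-dimensional cones with the same lower density bound \cite[Sec.~42]{S}; see also \cite{AA}. Such a cone consists of finitely many half-lines, and its stationarity is the relation $\sum_iw_ie_i=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} W.~K.~Allard, On the first variation of a varifold, \emph{Ann.\ of Math.} 95 (1972).
\bibitem{AA} W.~K.~Allard, F.~J.~Almgren, The structure of stationary one dimensional varifolds with positive density, \emph{Invent.\ Math.} 34 (1976).
\bibitem{AS} L.~Ambrosio, H.~M.~Soner, A measure theoretic approach to higher codimension mean curvature flows, \emph{Ann.\ Scuola Norm.\ Sup.\ Pisa} 25 (1997).
\bibitem{B} K.~A.~Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.
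\bibitem{BW} A.~Brancolini, B.~Wirth, General transport problems with branched minimizers as functionals of 1-currents with prescribed boundary, \emph{Calc.\ Var.\ PDE} 57 (2018).
\bibitem{CDMS} M.~Colombo, A.~De Rosa, A.~Marchese, S.~Stuvard, On the lower semicontinuous envelope of functionals defined on polyhedral chains, \emph{Nonlinear Anal.} 163 (2017), arXiv:1703.01938.
\bibitem{DS} D.~De Gennaro, S.~Stuvard, The Brakke-BV structure of flat flows, arXiv:2610.15511.
\bibitem{F} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{Fl} W.~H.~Fleming, Flat chains over a finite coefficient group, \emph{Trans.\ Amer.\ Math.\ Soc.} 121 (1966).
\bibitem{H} G.~Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J.\ Differential Geom.} 31 (1990).
\bibitem{Hut} J.~E.~Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, \emph{Indiana Univ.\ Math.\ J.} 35 (1986).
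\bibitem{I} T.~Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem.\ Amer.\ Math.\ Soc.} 108 (1994).
\bibitem{KT} L.~Kim, Y.~Tonegawa, On the mean curvature flow of grain boundaries, \emph{Ann.\ Inst.\ Fourier} 67 (2017).
\bibitem{LT} J.~Lohmann, Y.~Tonegawa, Geometric flows of branched transportation networks, arXiv:2609.24451.
\bibitem{MSM} F.~Maddalena, S.~Solimini, J.-M.~Morel, A variational model of irrigation patterns, \emph{Interfaces Free Bound.} 5 (2003).
\bibitem{MW} A.~Marchese, B.~Wirth, Approximation of rectifiable 1-currents and weak-$*$ relaxation of the $h$-mass, \emph{J.\ Math.\ Anal.\ Appl.} 479 (2019), arXiv:1810.08400.
\bibitem{MR} L.~Mugnai, M.~R\"oger, The Allen--Cahn action functional in higher dimensions, \emph{Interfaces Free Bound.} 10 (2008).
\bibitem{SW} F.~Schulze, B.~White, A local regularity theorem for mean curvature flow with triple edges, \emph{J.\ Reine Angew.\ Math.} 758 (2020), arXiv:1605.06592.
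\bibitem{Sil} M.~\v Silhav\'y, Normal currents: structure, duality pairings and div-curl lemmas, \emph{Milan J.\ Math.} 76 (2008).
\bibitem{S} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem{ST21} S.~Stuvard, Y.~Tonegawa, An existence theorem for Brakke flow with fixed boundary conditions, \emph{Calc.\ Var.\ PDE} 60 (2021), arXiv:1912.02404.
\bibitem{ST24} S.~Stuvard, Y.~Tonegawa, On the existence of canonical multi-phase Brakke flows, \emph{Adv.\ Calc.\ Var.} 17 (2024), arXiv:2109.14415.
\bibitem{Ta} K.~Tashiro, Existence of BV flow via elliptic regularization, \emph{Hiroshima Math.\ J.} 54 (2024), arXiv:2305.12374.
\bibitem{W99} B.~White, Rectifiability of flat chains, \emph{Ann.\ of Math.} 150 (1999).
\bibitem{W21} B.~White, Mean curvature flow with boundary, \emph{Ars Inven.\ Anal.} (2021), Paper No.~4, arXiv:1901.03008.
\bibitem{X} Q.~Xia, Optimal paths related to transport problems, \emph{Commun.\ Contemp.\ Math.} 5 (2003).
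\end{thebibliography}
\end{document}
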